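\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\Kr}{\mathcal K}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title[Kronecker webs and commuting angle variables]{Kronecker webs, commuting angle variables,\\ and flatness of argument translation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{section}{-1}

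\begin{abstract}
Zakharevich proved that a micro-Kronecker bihamiltonian structure with a suitable anti-involution is locally determined by its web. He deduced that the argument translation structure of a reductive Lie algebra is flat on a dense open subset. We give short proofs of both theorems by constructing angle variables which commute for both brackets.

Given an anti-involution, the odd parts of arbitrary angle variables commute. For an analytic structure no anti-involution is needed: the Poincar\'e lemma, a Laurent expansion in the parameter of the pencil, and Liouville's theorem suffice. This also reproves Turiel's theorem on analytic structures without the Cauchy--Kovalevskaya theorem. Flatness follows by counting degrees of invariants, for reductive Lie algebras and for Lie algebras of mappings.
\end{abstract}

\maketitle
\tableofcontents

\section{Basic notions}\label{s0}

This section fixes the terminology, which is that of \cite{Zak}. The results are stated in Section~\ref{s1}.

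The field $\K$ is $\R$ or $\C$. Manifolds and mappings are $C^\infty$ or real-analytic if $\K=\R$, and holomorphic if $\K=\C$. The last two cases are called \emph{analytic}.

A \emph{bihamiltonian structure} on $M$ is a pair of brackets $\{,\}_1$, $\{,\}_2$ all of whose linear combinations are Poisson. Write
\[
\{,\}^\lambda=\lambda\{,\}_1+\{,\}_2,\qquad \{,\}^\infty=\{,\}_1,
\]
and use superscripts in the same way for other pairs of objects. The Hamiltonian mappings $H^\lambda\colon T^*M\to TM$ are given by $H^\lambda df=\{f,\cdot\}^\lambda$. Real objects are complexified whenever $\lambda$ is not real.

\begin{definition}
The structure is \emph{micro-Kronecker of rank} $r$ if $\dim\Ker H^\lambda=r$ at every point and for every $\lambda\in\C\PP^1$. In this case write $\dim M=2n+r$. The \emph{action subspace} $\A_m\subset T_m^*M$ is the span of the kernels of $H^\lambda$ at $m$, $\lambda\in\K\PP^1$.
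\end{definition}

\begin{example}\label{exK}
Let $\Kr_k$ be the space $\K^{2k+1}$ with coordinates $f_0,\dots,f_k$, $t_1,\dots,t_k$, whose only nonzero brackets, up to skew-symmetry, are
\[
\{f_{j-1},t_j\}_1=\{t_j,f_j\}_2=1,\qquad 1\le j\le k.
\]
A structure is \emph{flat} if both brackets have constant coefficients in suitable local coordinates. Products of the spaces $\Kr_k$ are flat.
\end{example}

\begin{example}\label{exg}
Let $\g$ be a finite-dimensional Lie algebra over $\K$, and $a\in\g^*$. The \emph{argument translation structure} on $\g^*$ is
\[
\{f,h\}_1(x)=a([df,dh]),\qquad \{f,h\}_2(x)=x([df,dh]).
\]
The \emph{index} of $\g$ is the least corank of the forms $x([\cdot,\cdot])$, $x\in\g_\C^*$. An element $x$ is \emph{regular} if its form has this corank.
\end{example}

If $\F$ is a foliation of $B$, a vector field $v$ tangent to $\F$ gives a fiberwise linear function $\ell_v$ on the leafwise cotangent bundle $T^*\F$. The canonical bracket of $T^*\F$ is
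\begin{equation}\label{can}
\{f,g\}=0,\qquad \{f,\ell_v\}=vf,\qquad \{\ell_v,\ell_w\}=-\ell_{[v,w]},
\end{equation}
where $f$, $g$ are functions on $B$.

\begin{definition}
A \emph{Kronecker web} on $B$ is a vector bundle $\Phi$ with two bundle mappings $P_1,P_2\colon T^*B\to\Phi$ such that $P^\lambda$ is onto for $\lambda\in\C\PP^1$, and $\Ker P^\lambda$ is the conormal bundle of a foliation $\F^\lambda$ for $\lambda\in\K\PP^1$.\footnote{In \cite{Zak} a web is recorded as the linear relation $\{(\xi,\xi')\mid P_1\xi=P_2\xi'\}$. This relation determines $(\Phi,P_1,P_2)$ up to a unique isomorphism.} The mapping $P^\lambda$ identifies $T^*\F^\lambda$ with $\Phi$, and so carries \eqref{can} to a bracket $\{,\}^\lambda$ on the total space of $\Phi$.
\end{definition}

A micro-Kronecker structure has a web, as we verify in Section~\ref{s3}. The annihilators $\A_m^\perp$ are tangent to a foliation of $M$, the \emph{action foliation}. If $\pi\colon M\to B$ is a local base of this foliation and $b=\pi(m)$, then $T_b^*B=\A_m$. One takes $\Phi_b=\A_m^\perp$ and $P_j=H_j|_{\A_m}$. The result does not depend on the point $m$ over $b$.

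\begin{definition}
Call $M$ \emph{reconstructible at} $m$ if there is an isomorphism of bihamiltonian structures between a neighborhood of $m$ and an open subset of $\Phi$ which sends $m$ to the zero vector over $\pi(m)$.
\end{definition}

\begin{definition}
An \emph{anti-involution} is a mapping $\iota\colon M\to M$ with $\iota^2=\operatorname{id}$ which changes the sign of both brackets. It preserves the action foliation, so near a fixed point $z$ it induces an involution of $B$. The \emph{defect} of $z$ is the codimension at $\pi(z)$ of the fixed locus of the latter. Thus defect $0$ means that $\pi\circ\iota=\pi$ near $z$.
\end{definition}

\section{Introduction}\label{s1}

The web remembers only the action variables of a bihamiltonian structure. Zakharevich conjectured that nothing is lost locally, that is, that a micro-Kronecker structure is reconstructible at every point \cite[\S10]{Zak}. The principal theorem of his paper is the following case.

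\begin{theorem}[{\cite[\S13]{Zak}}]\label{A}
Let $\iota$ be an anti-involution of a micro-Kronecker structure on $M$, of class $C^\infty$ or analytic. Let $U$ be the union of the leaves of the action foliation which contain a fixed point of defect $0$. Then $U$ is open, and $M$ is reconstructible at every point of $U$.
\end{theorem}

Turiel removed the anti-involution in the analytic case.

\begin{theorem}[{\cite{Tur00}, \cite[Theorem 3.2]{Tur10}}]\label{B}
An analytic micro-Kronecker structure is reconstructible at every point.
\end{theorem}

The main application in \cite{Zak} settles a conjecture of \cite{GZ00}. We prove it with an explicit dense open set.

\begin{theorem}[{\cite[\S14]{Zak}}]\label{C}
Let $\g$ be a real or complex reductive Lie algebra, $d_1,\dots,d_r$ the degrees of its basic invariants, and $a\in\g^*$ any regular element. The points $x\in\g^*$ such that $x+\lambda a$ is regular for all $\lambda\in\C$ form a dense open subset. Near each of them the argument translation structure is isomorphic to an open subset of $\Kr_{d_1-1}\times\dots\times\Kr_{d_r-1}$.

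Flatness on a dense open subset also holds for every regular element of $(\g\otimes R)^*$, where $R$ is a finite-dimensional commutative algebra which is self-dual as an $R$-module. This includes $\g\ltimes\operatorname{ad}_\g=\g\otimes\K[z]/(z^2)$.
\end{theorem}

The aim of this paper is to give simpler proofs of these three theorems.

{\bf Earlier proofs}. In rank $1$, reconstruction is due to Gelfand and Zakharevich \cite{GZ91,GZ93} for analytic structures, by a cohomological method, and to Turiel \cite{Tur99} for $C^\infty$ structures. Panasyuk's survey \cite{Pan17} describes the later history.

The proof of Theorem~\ref{A} in \cite{Zak} builds the brackets of $\Phi$ by an argument with jets, recovers a linear relation from its kernels, and compares affine structures on Lagrangian leaves. To reach Theorem~\ref{C}, that paper studies the Cartan anti-involution with the help of principal $\mathfrak{sl}_2$-subalgebras and the classification of nilpotent elements. Separate arguments give density and the real case.

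Theorem~\ref{C} also follows from Theorem~\ref{B} and the flatness of the web, which goes back to Panasyuk \cite{Pan00}. However, Turiel's proof of Theorem~\ref{B} requires solving exterior differential systems with the Cauchy--Kovalevskaya theorem \cite[\S\S3--5]{Tur10}.

{\bf The method}. Choose angle variables $t_k$ such that the fields $\partial/\partial t_k$ preserve both brackets. In these coordinates $M$ differs from $\Phi$ only by the brackets $c^\lambda_{kl}=\{t_k,t_l\}^\lambda$, which are functions on $B$. So the whole problem is to make $c^\lambda$ vanish.

If an anti-involution is given, take the $t_k$ odd. Then $c^\lambda$ is both even and odd, and Theorem~\ref{A} follows.

In general $c^\lambda$ is a closed $2$-form along the leaves of $\F^\lambda$, and we need a primitive which is independent of $\lambda$. In the analytic case the Poincar\'e lemma gives one primitive for $|\lambda|\le1$ and another for $|\lambda|\ge1$. A Laurent expansion glues them, and Liouville's theorem makes the result constant in $\lambda$. This proves Theorem~\ref{B}. The only differential equations to be solved are ordinary ones.

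{\bf Sources of the ideas}. Moving along the action foliation by flows which preserve both brackets is an idea of \cite[\S13]{Zak}. Our parity argument is a coordinate form of the observation, made in \cite[\S11]{Zak}, that the fixed locus is a common Lagrangian section. The cohomological view of reconstruction and the twistor description of webs come from \cite{GZ91,GZ93}. Splitting a Laurent series in a spectral parameter is a standard device of twistor theory \cite{Ward,EPW}. Translated invariants were introduced in \cite{MF}, the codimension condition on irregular elements is from \cite{Bol}, and the degree count is from \cite{Pan00,Zak}.

{\bf Conclusions}. Sections~\ref{s2} and~\ref{s3} reduce reconstruction to the vanishing of $c^\lambda$. Sections~\ref{s4}, \ref{s5} and~\ref{s6} prove Theorems~\ref{A}, \ref{B} and~\ref{C}. No result on webs is taken from the literature. Beyond textbook analysis, we use the normal form of a pair of skew-symmetric forms and, for Theorem~\ref{C}, classical facts on invariants of reductive algebras. We do not treat the conjecture for $C^\infty$ structures without an anti-involution.

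\section{Pairs of skew-symmetric forms}\label{s2}

Consider two skew-symmetric forms on a complex vector space, all of whose nontrivial linear combinations have corank $r$. By the Jordan--Kronecker theorem \cite{GZ89,Tho}, the space has a basis $e_{ij}$ ($0\le j\le k_i$), $e'_{ij}$ ($1\le j\le k_i$), $i=1,\dots,r$, whose only nonzero pairings, up to skew-symmetry, are
\[
(e_{i,j-1},e'_{ij})_1=(e'_{ij},e_{ij})_2=1 .
\]
Apply this to the cotangent space of a micro-Kronecker structure, complexified if $\K=\R$. Then $\sum k_i=n$.

\begin{lemma}\label{lin}
At each point the following hold.
\begin{enumerate}
\item[(a)] The kernels $\Ker H^\lambda$, with $\lambda$ in any infinite subset of $\K$, span $\A$. This space has dimension $n+r$ and is isotropic for both forms.
\item[(b)] $H^\lambda\A=\A^\perp$ for every $\lambda\in\C\PP^1$.
\item[(c)] The kernels $\Ker H^\lambda$, $\lambda\ne\infty$, have a common complement in the complexified space $\A$. So do the kernels with $\lambda\neq0$.
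\end{enumerate}
\end{lemma}

\begin{proof}
The vectors $\sum_j\lambda^je_{ij}$ form a basis of $\Ker H^\lambda$, and the vectors $e_{i,k_i}$ form a basis of $\Ker H^\infty$. By the Vandermonde determinant, infinitely many kernels span $\langle e_{ij}\rangle$, which proves (a). Isotropy gives $H^\lambda\A\subset\A^\perp$, and both spaces have dimension $n$. For (c), take $\langle e_{ij}\mid j>0\rangle$ and $\langle e_{ij}\mid j<k_i\rangle$.
\end{proof}

\section{Action and angle variables}\label{s3}

Fix a point $m$ of a micro-Kronecker manifold. All constructions in this section are local near $m$.

\begin{definition}
An \emph{action function} is a function whose differential lies in $\A$. A \emph{frame} is a collection of $n$ pointwise independent vector fields of the form $X_k=H_1dh_k=H_2dh'_k$, where $h_k$, $h'_k$ are action functions. \emph{Angle variables} for this frame are functions $t_1,\dots,t_n$ with $X_lt_k=\delta_{kl}$.
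\end{definition}

\begin{lemma}\label{frame}
There are action functions $x=(x_1,\dots,x_{n+r})$ whose differentials form a basis of $\A$. Frames exist, and every frame has angle variables. The functions $(x,t)$ are coordinates on $M$, in which $X_k=\partial/\partial t_k$.
\end{lemma}

\begin{proof}
For $\lambda\in\K$ the Poisson bracket $\{,\}^\lambda$ has constant rank, so its kernel is spanned by differentials of Casimir functions. By Lemma~\ref{lin}(a), we can choose Casimir functions $x_i$ of brackets $\{,\}^{\lambda_i}$, $\lambda_i\in\K\smallsetminus\{0\}$, whose differentials form a basis of $\A$ at $m$, and hence near $m$. The fields $H_1dx_i=H_2d(-x_i/\lambda_i)$ span $\A^\perp$ by Lemma~\ref{lin}(b). Thus $n$ of them form a frame.

The fields of any frame are tangent to the fibers of $x$. They commute, since $[X_k,X_l]=H_1d\{h_k,h_l\}_1=0$. Straightening them simultaneously gives the $t_k$.
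\end{proof}

In particular, the action foliation exists, and $x$ is the projection $\pi$ to its local base $B$. We take the domain of the chart $(x,t)$ to be the product of $B$ and a ball.

The fields $\partial/\partial t_k$ are Hamiltonian for both brackets, so the brackets of the coordinates do not depend on $t$. Hence, for functions $f$, $g$ on $B$,
\begin{equation}\label{nf}
\{f,g\}^\lambda=0,\qquad \{f,t_k\}^\lambda=v_k^\lambda f,\qquad \{t_k,t_l\}^\lambda=c_{kl}^\lambda .
\end{equation}
Here $v_k^\lambda=\lambda v_k^\infty+v_k^0$ are vector fields on $B$, and $c_{kl}^\lambda=\lambda c_{kl}^\infty+c_{kl}^0$ are functions on $B$. The Jacobi identities for $f,t_k,t_l$ and for $t_k,t_l,t_p$ read
\begin{equation}\label{jac}
[v_k^\lambda,v_l^\lambda]=0,\qquad v_k^\lambda c^\lambda_{lp}+v_l^\lambda c^\lambda_{pk}+v_p^\lambda c^\lambda_{kl}=0 .
\end{equation}

For $\xi\in T_b^*B=\A$, formulas \eqref{nf} give
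\begin{equation}\label{web}
H^\lambda\xi=\sum_k\xi(v_k^\lambda)\,\partial/\partial t_k .
\end{equation}
By Lemma~\ref{lin}(b), the fields $v_1^\lambda,\dots,v_n^\lambda$ are independent for each $\lambda\in\C\PP^1$, and $\Ker H^\lambda$ is the annihilator of their span. For $\lambda\in\K\PP^1$ they span a foliation $\F^\lambda$, since they commute. The right side of \eqref{web} does not depend on $t$. So the web of $M$ is well defined: it is $\Phi=B\times\K^n$ with $P^\lambda\xi=(\xi(v^\lambda_1),\dots,\xi(v^\lambda_n))$.

Say that angle variables \emph{commute} if $c^\lambda_{kl}=0$ for all $k$, $l$, $\lambda$.

\begin{proposition}\label{red}
If there are commuting angle variables near $m$, then $M$ is reconstructible at $m$.
\end{proposition}

\begin{proof}
Subtracting constants, assume that $t(m)=0$. Under the identification of $\Phi=B\times\K^n$ with $T^*\F^\lambda$, the $k$-th fiber coordinate becomes $\ell_{v_k^\lambda}$. As the $v_k^\lambda$ commute, formulas \eqref{can} for $\Phi$ are exactly formulas \eqref{nf} with $c^\lambda=0$. Thus $(x,t)$ is the required isomorphism.
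\end{proof}

\section{Anti-involutions and the principal theorem}\label{s4}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $z$ be a fixed point of defect $0$. Choose a frame and angle variables $t_k$ near $z$. The mapping $\iota$ preserves the functions $h_k$ and changes the sign of $\{,\}_1$, so it changes the sign of each $X_k$. Therefore
\[
\varphi_k=\tfrac12\,(t_k-t_k\circ\iota)
\]
are angle variables too, and $\iota(x,\varphi)=(x,-\varphi)$. The bracket $\{\varphi_k,\varphi_l\}^\lambda$ is a function of $x$, so it is $\iota$-invariant. On the other hand,
\[
\{\varphi_k,\varphi_l\}^\lambda\circ\iota=-\{-\varphi_k,-\varphi_l\}^\lambda=-\{\varphi_k,\varphi_l\}^\lambda .
\]
Hence it vanishes, and $M$ is reconstructible at $z$ by Proposition~\ref{red}.

In any chart $(x,t)$ of Section~\ref{s3}, translations in $t$ preserve both brackets and the projection to $B$. So reconstructibility at a point of the chart depends only on $x$. It is therefore locally constant along each leaf, and holds on the whole leaf through $z$.

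Finally, near $z$ every leaf meets $\{\varphi=0\}$, which consists of fixed points of defect $0$. So $U$ contains a neighborhood of each such $z$. Being the union of the leaves which meet these neighborhoods, $U$ is open.
\end{proof}

\section{Analytic structures}\label{s5}

By Proposition~\ref{red}, the following statement implies Theorem~\ref{B}.

\begin{theorem}\label{ang}
Every frame of an analytic micro-Kronecker structure has commuting angle variables near any given point $m$.
\end{theorem}

\begin{proof}
Start with any angle variables $t_k$, and let $b=\pi(m)$. Consider functions on $B$ with values in the exterior algebra on generators $\theta_1,\dots,\theta_n$. Put
\[
d^\lambda=\sum_k\theta_k\wedge v_k^\lambda,\qquad c^\lambda=\sum_{k<l}c^\lambda_{kl}\,\theta_k\wedge\theta_l .
\]
By \eqref{jac}, $d^\lambda d^\lambda=0$ and $d^\lambda c^\lambda=0$. If $\alpha_k$ are functions on $B$, then $t_k+\alpha_k$ are angle variables, and
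\[
\{t_k+\alpha_k,t_l+\alpha_l\}^\lambda=c^\lambda_{kl}-(v_k^\lambda\alpha_l-v_l^\lambda\alpha_k).
\]
So we need $\alpha=\sum\alpha_k\theta_k$, independent of $\lambda$, such that
\begin{equation}\label{goal}
d^\lambda\alpha=c^\lambda\qquad\text{for all }\lambda .
\end{equation}

If $\K=\R$, extend $v_k^\lambda$ and $c^\lambda$ holomorphically to a complex neighborhood of $b$. The equations $d^0\alpha=c^0$ and $d^\infty\alpha=c^\infty$ have real coefficients, so the real part of a holomorphic solution is a real-analytic solution. We may thus work with holomorphic objects. We need the Poincar\'e lemma with a parameter.

\begin{lemma}\label{poi}
Let $S\subset\C$ be compact. Let $\omega(x,\lambda)$ be holomorphic near $\{b\}\times S$ and of degree $p\ge1$ in the $\theta_k$. If $d^\lambda\omega=0$, then $\omega=d^\lambda\eta$ for some $\eta$ holomorphic near $\{b\}\times S$.
\end{lemma}

\begin{proof}
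The annihilator of the complement in Lemma~\ref{lin}(c) is a subspace of $T_bB$ complementary to $\langle v_1^\lambda,\dots,v_n^\lambda\rangle$ for all $\lambda\in\C$. Choose a submanifold $Y\ni b$ with this tangent space. Using time-one flows, define the holomorphic mapping
\[
(s,y,\lambda)\longmapsto\Bigl(\exp\bigl(\textstyle\sum_k s_kv_k^\lambda\bigr)y,\ \lambda\Bigr),\qquad s\in\C^n,\quad y\in Y,
\]
near the compact set $\{0\}\times\{b\}\times S$. On this set it is injective and has invertible differential. Hence it is biholomorphic on a neighborhood of this set.

Since the $v_k^\lambda$ commute, they become $\partial/\partial s_k$ in the coordinates $(s,y,\lambda)$. With $\theta_k=ds_k$, the operator $d^\lambda$ becomes the de Rham differential in $s$. The radial homotopy formula on a small ball in $s$ gives a primitive which is holomorphic in $(s,y,\lambda)$.
\end{proof}

Apply the lemma to the disc $|\lambda|\le1$. It gives $\alpha_+(x,\lambda)$ with $d^\lambda\alpha_+=c^\lambda$.

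Next put $\mu=1/\lambda$. The equation $d^\lambda\alpha=c^\lambda$ becomes $(d^\infty+\mu d^0)\alpha=c^\infty+\mu c^0$, which is the same equation with the two brackets interchanged. Thus the lemma, applied to the disc $|\mu|\le1$, gives a solution $\alpha_-(x,\lambda)$ holomorphic for $|\lambda|\geq1$, \emph{including} $\lambda=\infty$.

Near the circle $|\lambda|=1$ we have $d^\lambda(\alpha_+-\alpha_-)=0$. Applying the lemma to this circle, we get a function $g$ with
\[
\alpha_+-\alpha_-=d^\lambda g .
\]
After shrinking $B$, there is $\rho>1$ such that $\alpha_+$, $\alpha_-$ and $g$ are defined for all $x\in B$ and for $|\lambda|<\rho$, $|\lambda|>1/\rho$ and $1/\rho<|\lambda|<\rho$ respectively. Split the Laurent series of $g$ as $g=g_++g_-$, where $g_+$ contains the powers $\lambda^j$ with $j\ge0$. Then
\[
\alpha_+-d^\lambda g_+=\alpha_-+d^\lambda g_- .
\]
The left side is holomorphic for $|\lambda|<\rho$. The right side is holomorphic for $|\lambda|>1/\rho$ and at $\infty$, because $d^\lambda$ has degree $1$ in $\lambda$ and $g_-$ vanishes at $\infty$. Together they define a holomorphic function $\alpha$ on $B\times\C\PP^1$. By Liouville's theorem, $\alpha$ does not depend on $\lambda$.

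Finally, $d^\lambda\alpha=d^\lambda\alpha_+=c^\lambda$ for $|\lambda|<\rho$. Both ends of this equality are affine in $\lambda$, so \eqref{goal} holds. This completes the proof of Theorem~\ref{ang}.
\end{proof}

\section{Method of argument translation}\label{s6}

Theorem~\ref{ang} allows any frame. A good choice of frame gives flat coordinates directly.

\begin{proposition}\label{flat}
Consider an analytic micro-Kronecker structure of rank $r$ and dimension $2n+r$. Suppose that for every $\lambda\in\K$ the functions
\[
F_i^\lambda=\sum_{j=0}^{k_i}\lambda^jf_{ij},\qquad i=1,\dots,r,
\]
are Casimir functions of $\{,\}^\lambda$. If $\sum k_i=n$ and $df_{10},\dots,df_{r0}$ are independent at $m$, then a neighborhood of $m$ is isomorphic to an open subset of $\Kr_{k_1}\times\dots\times\Kr_{k_r}$.
\end{proposition}

\begin{proof}
Since $dF_i^\lambda\in\A$ for all $\lambda$, the $f_{ij}$ are action functions. For small $\lambda$ the $dF_i^\lambda$ form a basis of $\Ker H^\lambda$ at $m$. By Lemma~\ref{lin}(a), the $df_{ij}$ span $\A_m$. There are $n+r$ of them, so the $f_{ij}$ are coordinates on $B$.

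Expanding $H^\lambda dF_i^\lambda=0$ in powers of $\lambda$ gives $H_2df_{i0}=H_1df_{i,k_i}=0$ and
\[
X_{ij}:=H_1df_{i,j-1}=-H_2df_{ij},\qquad 1\le j\le k_i .
\]
These $n$ fields span $H_1\A=\A^\perp$, so they form a frame. Let $t_{ij}$ be commuting angle variables for it, given by Theorem~\ref{ang}. Then the only nonzero brackets of the coordinates $f_{ij}$, $t_{ij}$ are $\{f_{i,j-1},t_{ij}\}_1=\{t_{ij},f_{ij}\}_2=1$, as in Example~\ref{exK}.
\end{proof}

\begin{definition}\label{enough}
A Lie algebra $\g$ of index $r$ \emph{has enough invariants} if
\begin{enumerate}
\item[(i)] the irregular elements have codimension at least $2$ in $\g^*_\C$;
\item[(ii)] there are invariant polynomials $p_1,\dots,p_r$ on $\g^*$, with differentials independent at some point, and integers $d_i\geq\deg p_i$ with $\sum d_i=(\dim\g+r)/2$.\footnote{These are the hypotheses of the general flatness criterion in \cite[\S14]{Zak}, without the anti-involution. The degree condition printed there, $2\sum\deg p_i+r=\dim\g$, must be read with $\deg p_i-1$ in place of $\deg p_i$, as $\mathfrak{sl}_2$ shows.}
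\end{enumerate}
\end{definition}

\begin{theorem}\label{lie}
Suppose that $\g$ has enough invariants and $a\in\g^*$ is regular. Let $V$ be the set of $x\in\g^*$ such that $x+\lambda a$ is regular for all $\lambda\in\C$ and the $dp_i$ are independent at $x$. Then $V$ is open and dense. Near each point of $V$ the argument translation structure is isomorphic to an open subset of $\Kr_{d_1-1}\times\dots\times\Kr_{d_r-1}$.
\end{theorem}

\begin{proof}
Let $I\subset\g_\C^*$ be the closed cone of irregular elements. The set $I+\C a$ is closed, since $a\notin I$. By (i) it lies in a proper algebraic subvariety. The points where the $dp_i$ are dependent also form a proper subvariety. Hence $V$ is open and dense, for $\K=\R$ as well as for $\K=\C$.

At $x$ the bracket $\{,\}^\lambda$ is the form of $x+\lambda a$, and $\{,\}^\infty$ is the form of $a$. So the structure is micro-Kronecker of rank $r$ on $V$, and $p_i(x+\lambda a)$ is a Casimir function of $\{,\}^\lambda$. The coefficient of $\lambda^{d_i}$ in this polynomial is a constant. Dropping that term gives $F_i^\lambda$ with $k_i=d_i-1$ and $f_{i0}=p_i$. By (ii), $\sum k_i=(\dim\g-r)/2=n$, and Proposition~\ref{flat} applies.
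\end{proof}

It remains to pass to Lie algebras of mappings.

\begin{lemma}\label{maps}
Let $R$ be a commutative unital algebra of dimension $N<\infty$ which is self-dual as an $R$-module. If $\g$ has enough invariants, so does $\g\otimes R$.
\end{lemma}

\begin{proof}
Self-duality gives a functional $\varepsilon$ on $R$ such that the form $\varepsilon(uv)$ is nondegenerate. Use it to identify $(\g\otimes R)^*$ with $\g^*\otimes R$. The form of $x\in\g^*\otimes R$ then has the same kernel as the $R$-valued form $x([\cdot,\cdot])$.

Let $u_1,\dots,u_N$ be a basis of $R$. Evaluate $p_i$ on $R$-points, and put $p_{is}(x)=\varepsilon(u_sp_i(x))$. Then $\deg p_{is}\le d_i$ and $dp_{is}(x)=u_s\,dp_i(x)$. The polynomial identity $x([dp_i(x),\cdot])=0$ remains true over $R$. So the $dp_{is}(x)$ lie in the kernel of the form of $x$, that is, the $p_{is}$ are invariant.

To compute ranks we may assume $\K=\C$. Then $R$ is a product of local algebras, each with one homomorphism $\chi$ to $\C$. Over a local factor, vectors whose images under $\chi$ are independent are themselves independent, since one of their maximal minors is a unit. This has two consequences.
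\begin{itemize}
\item If every $\chi(x)$ is regular, then over each factor the matrix of $x([\cdot,\cdot])$ has $\dim\g-r$ independent rows. So the form of $x$ has corank at most $rN$.
\item If the $dp_i$ are independent at every $\chi(x)$, then the $rN$ differentials $dp_{is}(x)$ are independent. So the corank is at least $rN$.
\end{itemize}
Both hypotheses hold for generic $x$. Thus the index is $rN$, and (ii) holds for the $p_{is}$. The irregular elements lie in the preimages of $I$ under the finitely many linear surjections $\chi\colon\g^*\otimes R\to\g^*$, which gives (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
We use the following classical facts about a complex reductive Lie algebra of rank $r$ \cite{Kos,Vel}. Its index is $r$. Its invariants are freely generated by $r$ homogeneous polynomials, whose degrees add up to $(\dim\g+r)/2$. The differentials of these generators are independent exactly at the regular elements. The irregular elements have codimension at least $3$.

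For real $\g$ the generators can be chosen real, since taking invariants commutes with complexification. Thus $\g$ has enough invariants, and the condition on the $dp_i$ in Theorem~\ref{lie} follows from the regularity of $x$. Theorem~\ref{lie} now gives the first assertion, and together with Lemma~\ref{maps} it gives the second.
\end{proof}

\begin{remark}
The open set in the first assertion of Theorem~\ref{C} cannot be enlarged. If the structure is flat near $x$, the corank of each $\{,\}^\lambda$, $\lambda\in\C$, is constant near $x$. By density this corank is $r$, so every $x+\lambda a$ is regular.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bol} A.~V. Bolsinov, \emph{Compatible Poisson brackets on Lie algebras and the completeness of families of functions in involution}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{55} (1991), 68--92.

\bibitem{EPW} M.~G. Eastwood, R.~Penrose, and R.~O. Wells, Jr., \emph{Cohomology and massless fields}, Comm. Math. Phys. \textbf{78} (1981), 305--351.

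\bibitem{GZ89} I.~M. Gelfand and I.~Zakharevich, \emph{Spectral theory for a pair of skew-symmetrical operators on $S^1$}, Funct. Anal. Appl. \textbf{23} (1989), 85--93.

\bibitem{GZ91} I.~M. Gelfand and I.~Zakharevich, \emph{Webs, Veronese curves, and bihamiltonian systems}, J. Funct. Anal. \textbf{99} (1991), 150--178.

\bibitem{GZ93} I.~M. Gelfand and I.~Zakharevich, \emph{On the local geometry of a bihamiltonian structure}, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, Boston, 1993, 51--112.

\bibitem{GZ00} I.~M. Gelfand and I.~Zakharevich, \emph{Webs, Lenard schemes, and the local geometry of bi-Hamiltonian Toda and Lax structures}, Selecta Math. (N.S.) \textbf{6} (2000), 131--183.

\bibitem{Kos} B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963), 327--404.

\bibitem{MF} A.~S. Mishchenko and A.~T. Fomenko, \emph{Euler equation on finite-dimensional Lie groups}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{42} (1978), 396--415.

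\bibitem{Pan00} A.~Panasyuk, \emph{Veronese webs for bihamiltonian structures of higher corank}, Banach Center Publ. \textbf{51} (2000), 251--261.

\bibitem{Pan17} A.~Panasyuk, \emph{Kronecker webs, Nijenhuis operators, and nonlinear PDEs}, arXiv:1705.03522.

\bibitem{Tho} R.~C. Thompson, \emph{Pencils of complex and real symmetric and skew matrices}, Linear Algebra Appl. \textbf{147} (1991), 323--371.

\bibitem{Tur99} F.-J. Turiel, \emph{$C^\infty$-\'equivalence entre tissus de Veronese et structures bihamiltoniennes}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{328} (1999), 891--894.

\bibitem{Tur00} F.-J. Turiel, \emph{Tissus de Veronese analytiques de codimension sup\'erieure et structures bihamiltoniennes}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{331} (2000), 61--64.

\bibitem{Tur10} F.-J. Turiel, \emph{On the local theory of Veronese webs}, arXiv:1001.3098.

\bibitem{Vel} F.~D. Veldkamp, \emph{The center of the universal enveloping algebra of a Lie algebra in characteristic $p$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{5} (1972), 217--240.

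\bibitem{Ward} R.~S. Ward, \emph{On self-dual gauge fields}, Phys. Lett. A \textbf{61} (1977), 81--82.

\bibitem{Zak} I.~Zakharevich, \emph{Kronecker webs, bihamiltonian structures, and the method of argument translation}, Transform. Groups \textbf{6} (2001), 267--300. Section numbers refer to arXiv:math/9908034, Revision III.

\end{thebibliography}

\end{document}
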